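\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The $q$-Picard--Lefschetz formula]{An odd parameter and the $q$-Picard--Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seidel and Solomon used a dilation in symplectic cohomology to deform the intersection number of Lagrangian submanifolds, and determined how the deformed number changes under a Dehn twist. We give a short proof of their formula. The $q$-intersection number is an Euler characteristic over the exterior algebra on one generator. The exact triangle of a Dehn twist lifts to that algebra because a single cocycle does. The dilation condition enters only through a winding number.
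\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a Lagrangian sphere $V$ in a symplectic manifold of dimension $2n$, with Dehn twist $\tau_V$. If $L_0 \bullet L_1$ denotes the Euler characteristic of the Floer cohomology $\HF^*(L_0,L_1)$, the classical Picard--Lefschetz formula reads
\begin{equation}\label{eq:classical}
\tau_V(L_0) \bullet L_1 = L_0 \bullet L_1 + (-1)^{n+1} (L_0 \bullet V)(V \bullet L_1).
\end{equation}
Floer theory explains it in two steps. First, Seidel's exact triangle \cite{S03,S08} describes $\CF^*(\tau_V(L_0),L_1)$ as the shifted cone $T$ of a map
\[
\CF^*(L_0,L_1) \longrightarrow \Hom(\CF^*(V,L_0),\CF^*(V,L_1)).
\]
Second, Poincar\'e duality turns the dual of $\HF^*(V,L_0)$ into a shift of $\HF^*(L_0,V)$.

Seidel and Solomon \cite{SS} showed that a \emph{dilation}, a particular kind of degree one class in symplectic cohomology, produces an endomorphism of the Floer cohomology of any two \emph{equivariant} Lagrangians. Recording its eigenvalues as powers of $q$ refines the Euler characteristic to a $q$-intersection number $L_0 \bullet_q L_1$. Their main result \cite[Theorem 5.6]{SS} is that, for an induced equivariant structure on $\tau_V(L_0)$,
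\begin{equation}\label{eq:main}
\tau_V(L_0) \bullet_q L_1 = L_0 \bullet_q L_1 + (-1)^{n+1} q^{-1} (L_0 \bullet_q V)(V \bullet_q L_1).
\end{equation}

This paper proves \eqref{eq:main}, with the same hypotheses and the same induced structure, by repeating the two steps behind \eqref{eq:classical} over the ring
\[
\Lambda = \C[\eps]/\eps^2, \qquad |\eps| = 1.
\]
A complex of free $\Lambda$-modules amounts to a complex with an endomorphism, and $\bullet_q$ is the natural Euler characteristic of such a complex (Section \ref{sec:odd}). Each of the two steps is a quasi-isomorphism given by a product. It therefore suffices to write down those products over $\Lambda$, since being a quasi-isomorphism can be checked modulo $\eps$. For duality, the target acquires a weight, which Section \ref{sec:weight} computes by comparing two loops. For the triangle, the cocycle that we multiply by has to be lifted to $\Lambda$. Section \ref{sec:dehn} shows that there is exactly one equivariant structure on $\tau_V(L_0)$ for which this can be done.

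The original proof gives $T$ an endomorphism and products on both sides. It needs the endomorphism to be a derivation of those products up to homotopy, which is a long computation that \cite{SS} omits. To transport the equivariant structure, it also uses homotopy associativity and unitality of the products, and a second form of the triangle. Here there is only one product on $T$, and the omitted computation is replaced by the check that this product is a chain map, which is the same over $\Lambda$ as over $\C$. The factor $q^{-1}$ is obtained in \cite{SS} from a duality statement for all equivariant Lagrangians, using auxiliary homotopies and a compactified two-dimensional moduli space. We need only one number, attached to $V$.

The ingredients have precedents. The closest is \cite[Remarks 4.8 and 5.8]{SS}, where the results, once obtained, are reinterpreted in terms of a deformation with a parameter of degree one, and the endomorphism of $T$ is recognized as a deformed differential. What we add is a proof carried out in those terms. The relation between Hochschild cocycles, curved deformations and obstructions to lifting objects is standard \cite{S02,L}. Our two loops come from the boundary of the annulus in \cite[Section 2]{SS}; compare also \cite[Remark 4.4]{SS}. Infinitesimally equivariant objects are developed further in \cite{S13,AS16,AS19}, and \cite{S15} studies $q$-intersection numbers when an actual $\C^*$-action is available. We take from the literature only the foundations of Floer theory, listed in Section \ref{sec:setup}, and the non-equivariant exact triangle. None of the lemmas proved in \cite{SS} is assumed.

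\section{The Floer-theoretic setup}\label{sec:setup}

Coefficients are in $\C$, and the hypotheses are those of \cite{SS}.

\begin{assumption}
$M$ is an exact symplectic manifold of dimension $2n \geq 4$, with a trivialization of its canonical bundle, a background class in $H^2(M;\Z/2)$, and a Hamiltonian $H$. The convexity condition of \cite[Assumption 3.1]{SS} holds, so that solutions of Floer-type equations cannot escape to infinity. (An example is a Liouville manifold with $c_1 = 0$ and $H$ linear at infinity.) Lagrangians are closed, connected and exact, and carry gradings and Spin structures relative to the background class.
\end{assumption}

The complexes $\CF^*(L_0,L_1)$ are finite-dimensional and $\Z$-graded. They form the Fukaya category, whose operations $\mu^k$ we write with the signs customary for differential graded algebras.

Fix a slope $\lambda > 0$ for which the Hamiltonian Floer complex $\CF^*(\lambda H)$ is defined. The sphere with one output gives a unit cocycle $e \in \CF^0(\lambda H)$. The BV operator $\delta$, of degree $-1$, comes from the circle of cylinders in which the tangent direction at the input turns once anticlockwise, while that at the output is fixed. We fix a \emph{dilation}, meaning a cocycle $b \in \CF^1(\lambda H)$ with $[\delta b] = [e]$.

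Consider discs with $k \geq 0$ boundary inputs, one boundary output, and an interior input $b$ whose tangent direction points to the output. Counting them gives maps $\phi^k$ of degree $1-k$. Together these form a degree one Hochschild cocycle $\phi$ of the Fukaya category, the image of $b$ under the closed-open map \cite{S02,G,RS}. In particular, each $\phi^0_L \in \CF^1(L,L)$ is a cocycle. We draw the family defining $\phi^1$ on the unit disc, with $b$ at $0$, the boundary input at $1$, and the output at $\exp(i\theta)$. It is oriented by increasing $\theta \in (0,2\pi)$.

\begin{definition}[\cite{SS}]\label{def:equivariant}
An equivariant structure on $L$ is a cochain $c_L \in \CF^0(L,L)$ with $\mu^1(c_L) = \phi^0_L$, taken up to coboundaries. For equivariant $L_0,L_1$, the chain map
\[
a \longmapsto \phi^1(a) - \mu^2(c_{L_1},a) + \mu^2(a,c_{L_0})
\]
induces an endomorphism of $\HF^*(L_0,L_1)$. Writing $\HF^*(L_0,L_1)^s$ for its generalized eigenspaces, one sets
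\[
L_0 \bullet_q L_1 = \sum_{s \in \C} \chi(\HF^*(L_0,L_1)^s)\, q^s.
\]
\end{definition}

Let $V$ be a framed Lagrangian sphere. We define $\CF^*(V,V)$ by a Morse function with two critical points, so that it has a basis consisting of the unit $e_V$ and an element $f$ of degree $n$. Since $n \geq 2$, its differential vanishes and
\begin{equation}\label{eq:gap}
\CF^1(V,V) = 0.
\end{equation}
We make $V$ equivariant by $c_V = 0$. The choice $c_V = s e_V$ would multiply $L_0 \bullet_q V$ by $q^{-s}$ and $V \bullet_q L_1$ by $q^s$, leaving \eqref{eq:main} unchanged. The disc with one boundary input, which we call the \emph{cap}, gives a functional $e_V^\vee$ on $\CF^n(V,V)$, and we normalize $f$ by $e_V^\vee(f) = 1$.

We use three further standard facts \cite[Sections 8, 9 and 12]{S08}.
\begin{itemize}
\item \emph{Duality.} The pairing $e_V^\vee \circ \mu^2 \colon \HF^*(L,V) \otimes \HF^{n-*}(V,L) \to \C$ is perfect.
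\item \emph{Homotopy.} On a punctured surface with given tangent directions, the auxiliary data (ends, one-form, Hamiltonian term and almost complex structures) form a contractible space. If the inputs are cocycles and there is no output, the count of rigid solutions over a generic closed family of directions and data is invariant under homotopies of the family.
\item \emph{Gluing.} For a generic compact family of possibly broken surfaces, gluing with sufficiently long necks preserves the count of rigid solutions. The count for a broken surface is the composition of the operations defined by its pieces.
\end{itemize}

\section{The odd parameter}\label{sec:odd}

We follow the Koszul rule, so moving $\eps$ past an element or an operation of degree $k$ costs $(-1)^k$. A \emph{$\Lambda$-complex} is a module $E_\Lambda = \Lambda \otimes E$, with $E$ a finite-dimensional graded vector space, together with a differential $d + \eps D$. Here $d$ and $D$ are endomorphisms of $E$ of degrees $1$ and $0$. The equation $(d+\eps D)^2 = 0$ says that $d^2 = 0$ and $dD = Dd$. The generalized eigenspaces $E^s$ of $D$ are therefore subcomplexes, and we put
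\[
\chi_q(E_\Lambda) = \sum_s \chi(E^s)\, q^s = \sum_s \chi(H^*(E,d)^s)\, q^s.
\]
A bar will denote the substitution $q^s \mapsto q^{-s}$.

\begin{lemma}\label{lem:euler}
\textup{(i)} If $d$ and $D$ preserve a graded subspace $E' \subset E$, then $\chi_q(E_\Lambda) = \chi_q(E'_\Lambda) + \chi_q((E/E')_\Lambda)$.

\textup{(ii)} $\chi_q(\Hom_\Lambda(E_\Lambda,F_\Lambda)) = \overline{\chi_q(E_\Lambda)}\, \chi_q(F_\Lambda)$.

\textup{(iii)} If a $\Lambda$-linear chain map $E_\Lambda \to F_\Lambda$ is a quasi-isomorphism modulo $\eps$, then $\chi_q(E_\Lambda) = \chi_q(F_\Lambda)$.
\end{lemma}

\begin{proof}
In (i), $D$ is block triangular. In (ii), the coefficient of $\eps$ in the differential is $\xi \mapsto D\xi - \xi D$, whose eigenvalues are the differences of those on $F$ and $E$. In (iii), write the map as $g + \eps h$. The coefficient of $\eps$ in the chain map equation is $Dg - gD = dh + hd$, so $g$ intertwines the endomorphisms on cohomology.
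\end{proof}

Now let each Lagrangian $L$ come with an arbitrary cochain $c_L \in \CF^0(L,L)$. The same Lagrangian with two different cochains counts as two objects. Subtract from $\phi$ the Hochschild coboundary of the length zero cochain $(c_L)$. The result is a Hochschild cocycle $\psi$, which begins with
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi^0_L &= \phi^0_L - \mu^1(c_L), \\
\psi^1(a) &= \phi^1(a) - \mu^2(c,a) + \mu^2(a,c), \\
\psi^2(a,v) &= \phi^2(a,v) - \mu^3(c,a,v) + \mu^3(a,c,v) - \mu^3(a,v,c).
\end{aligned}
\end{equation}
Each $c$ is the cochain of the Lagrangian occupying that position. Thus $c_L$ is an equivariant structure precisely when $\psi^0_L = 0$.

The Hochschild cocycle equation is the linearization of the $A_\infty$-equation. Since $\eps^2 = 0$, it says exactly that the $\Lambda$-multilinear operations
\[
m^k = \mu^k + \eps \psi^k \quad \text{on} \quad \CF_\Lambda(L_0,L_1) = \Lambda \otimes \CF^*(L_0,L_1)
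\]
form a curved $A_\infty$-structure. We need three of its relations. Let $Y$ be the target of $a$, and suppose that all objects other than $Y$ are equivariant. Then
\begin{gather}
m^1 m^1 a = -\eps \mu^2(\psi^0_Y,a), \label{eq:a1} \\
m^1 m^2(a,v) - m^2(m^1 a,v) - (-1)^{|a|} m^2(a,m^1 v) = \eps \mu^3(\psi^0_Y,a,v). \label{eq:a2}
\end{gather}
If all objects are equivariant, then also
\begin{multline}\label{eq:a3}
m^1 m^3(y,a,v) + m^3(m^1 y,a,v) + (-1)^{|y|} m^3(y,m^1 a,v) \\
+ (-1)^{|y|+|a|} m^3(y,a,m^1 v) = m^2(y,m^2(a,v)) - m^2(m^2(y,a),v).
\end{multline}
For equivariant $L_0,L_1$, it follows that $\CF_\Lambda(L_0,L_1)$ is a $\Lambda$-complex, and Definition \ref{def:equivariant} becomes
\[
L_0 \bullet_q L_1 = \chi_q(\CF_\Lambda(L_0,L_1)).
\]

\section{The weight of a sphere}\label{sec:weight}

This is the only section in which the equation $[\delta b] = [e]$ is used.

\begin{lemma}\label{lem:weight}
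On $\CF^*(V,V)$, one has $\phi^1(f) = f$.
\end{lemma}

\begin{proof}
Let $S$ be the unit disc with boundary on $V$, an interior input at $0$, a boundary input at $1$, and no output. A \emph{datum} on $S$ is a tangent direction at $0$ together with compatible auxiliary data. The space of these is homotopy equivalent to the circle of directions. With inputs $b$ and $f$, solutions on $S$ have virtual dimension $n - |b| - |f| = -1$. Hence a generic loop of data has a count, which depends only on the winding number of the direction. We compute it for two loops of winding number one.

For the first loop, fix a datum on $S$. It defines a functional $\langle \cdot,f \rangle$ on $\CF^0(\lambda H)$ which vanishes on coboundaries. Gluing the family that defines $\delta$ into the interior puncture gives a loop of winding number one, with count $\langle \delta b,f \rangle = \langle e,f \rangle$. Gluing in the sphere that defines $e$ fills the puncture and leaves a cap. The count is therefore $e_V^\vee(f) = 1$.

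For the second loop, attach a cap to the output of the compactified family that defines $\phi^1$. This gives a path of broken data on $S$, with count $e_V^\vee(\phi^1(f))$, along which the direction $\exp(i\theta)$ turns once anticlockwise. At both ends of the path, the surface breaks at the point $1$ into two pieces. One is the disc defining $\phi^0_V$. The other, including the cap, is a disc with two boundary inputs, namely the node and $f$. The two ends differ only in the auxiliary data on this second piece. Join them by a generic path of such data, keeping the first piece fixed. Along the added path the direction does not move. Its count is zero, because it factors through $\phi^0_V$, which vanishes by \eqref{eq:gap}. Gluing all necks with a large finite length now gives a loop of data on $S$ with winding number one and count $e_V^\vee(\phi^1(f))$.

So $e_V^\vee(\phi^1(f)) = 1$. Since $\phi^1$ preserves degree, $\phi^1(f) = f$.
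\end{proof}

\begin{corollary}\label{cor:duality}
For every equivariant $L$, one has $\overline{V \bullet_q L} = (-1)^n q^{-1} (L \bullet_q V)$.
\end{corollary}

\begin{proof}
As $\mu^1(e_V) = 0$ and $\psi^1$ preserves degree, $\Lambda e_V$ is a subcomplex of $\CF_\Lambda(V,V)$. The quotient $Q$ is generated by $f$, and $\chi_q(Q) = (-1)^n q$ by Lemma \ref{lem:weight}. By \eqref{eq:a2},
\[
\CF_\Lambda(L,V) \longrightarrow \Hom_\Lambda(\CF_\Lambda(V,L),Q), \qquad a \longmapsto m^2(a,\cdot)
\]
is a chain map. Modulo $\eps$ it is a quasi-isomorphism, by duality. Now apply parts (ii) and (iii) of Lemma \ref{lem:euler}.
\end{proof}

\section{Lifting the exact triangle}\label{sec:dehn}

Fix an equivariant $L$. For any $Y$, with any cochain $c_Y$, put
\[
T_\Lambda(L,Y) = \CF_\Lambda(L,Y) \oplus \Hom_\Lambda(\CF_\Lambda(V,L),\CF_\Lambda(V,Y))[-1].
\]
Its homogeneous elements are pairs $t = (a,\xi)$ with $|\xi| = |a|-1$, and the shift means that $\eps t = (\eps a,-\eps\xi)$. For $y \in \CF_\Lambda(Y,Y')$, define
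\begin{align*}
m^1_T(t) &= \big(m^1 a,\; v \mapsto m^2(a,v) - m^1 \xi v + (-1)^{|\xi|} \xi m^1 v\big), \\
m^2_T(y,t) &= \big(m^2(y,a),\; v \mapsto (-1)^{|y|} m^2(y,\xi v) - m^3(y,a,v)\big) \in T_\Lambda(L,Y').
\end{align*}
These are the usual formulae for a mapping cone, and they are $\Lambda$-linear in the graded sense. Denote their reductions modulo $\eps$ by $\mu^1_T$ and $\mu^2_T$, acting on $T(L,Y) = T_\Lambda(L,Y)/\eps$. Then $m^1_T = \mu^1_T + \eps D_T$, where
\begin{equation}\label{eq:DT}
D_T(a,\xi) = \big(\psi^1 a,\; v \mapsto \psi^1 \xi v - \xi \psi^1 v - \psi^2(a,v)\big).
\end{equation}
This is the endomorphism called $\tilde\phi^1_T$ in \cite{SS}. From \eqref{eq:psi} one reads off that
\begin{equation}\label{eq:change}
\text{adding $\gamma$ to $c_Y$ changes $D_T$ by $-\mu^2_T(\gamma,\cdot)$.}
\end{equation}

\begin{lemma}\label{lem:cone}
For any $Y$,
\begin{equation}\label{eq:t1}
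m^1_T m^1_T(t) = -\eps \mu^2_T(\psi^0_Y,t).
\end{equation}
If $Y$ and $Y'$ are equivariant, then
\begin{equation}\label{eq:t2}
m^1_T m^2_T(y,t) = m^2_T(m^1 y,t) + (-1)^{|y|} m^2_T(y,m^1_T t).
\end{equation}
\end{lemma}

\begin{proof}
The first components of these identities are \eqref{eq:a1} and \eqref{eq:a2}. We evaluate the second components at $v$. For the left side of \eqref{eq:t1}, the two terms $m^1 \xi m^1 v$ cancel and $m^1 m^1 v = 0$. What remains is
\[
m^1 m^1 \xi v - \big(m^1 m^2(a,v) - m^2(m^1 a,v) - (-1)^{|a|} m^2(a,m^1 v)\big).
\]
By \eqref{eq:a1} and \eqref{eq:a2} this equals $-\eps\mu^2(\psi^0_Y,\xi v) - \eps\mu^3(\psi^0_Y,a,v)$, as required.

For \eqref{eq:t2}, the term $(-1)^{|\xi|} m^2(y,\xi m^1 v)$ occurs once on each side. After cancelling it, the left side is
\begin{multline*}
-(-1)^{|y|} m^1 m^2(y,\xi v) \\
+ m^2(m^2(y,a),v) + m^1 m^3(y,a,v) + (-1)^{|y|+|a|} m^3(y,a,m^1 v),
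\end{multline*}
and the right side is
\begin{multline*}
-(-1)^{|y|} m^2(m^1 y,\xi v) - m^2(y,m^1 \xi v) \\
+ m^2(y,m^2(a,v)) - m^3(m^1 y,a,v) - (-1)^{|y|} m^3(y,m^1 a,v).
\end{multline*}
The first lines agree by \eqref{eq:a2}, and the second lines by \eqref{eq:a3}.
\end{proof}

The complex $(T(L,Y),\mu^1_T)$ does not involve $b$. It computes the morphisms to $Y$ from the cone of the evaluation map $\CF^*(V,L) \otimes V \to L$, and $\mu^2_T$ is composition. The exact triangle says that this cone is isomorphic to $\tau_V(L)$, with its natural grading. Taking morphisms into $Y$ gives the following statement, which is also the input used in \cite{SS}.

\begin{theorem}[Seidel {\cite[Section 17, Corollary 17.17]{S08}}]\label{th:triangle}
There is a cocycle $z \in T^0(L,\tau_V(L))$ such that, for every $Y$,
\[
\rho = \mu^2_T(\cdot,z) \colon \CF^*(\tau_V(L),Y) \longrightarrow T(L,Y)
\]
is a quasi-isomorphism.
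\end{theorem}

Taking $Y = \tau_V(L)$ shows that $H^0(T(L,\tau_V(L))) \cong \C$, so $[z]$ is unique up to a nonzero scalar. The condition in the next proposition is therefore independent of $z$. It is the condition that defines the \emph{induced} equivariant structure in \cite[Corollary 5.3]{SS}.

\begin{proposition}\label{prop:lift}
There is a unique equivariant structure on $\tau_V(L)$ for which $D_T z$ is a coboundary. With this structure, and for every equivariant $Y$, the map $\rho$ lifts to a $\Lambda$-linear chain map $\CF_\Lambda(\tau_V(L),Y) \to T_\Lambda(L,Y)$.
\end{proposition}

\begin{proof}
Write $L' = \tau_V(L)$. For any choice of $c_{L'}$, the coefficient of $\eps$ in \eqref{eq:t1}, applied to $z$, gives
\[
\mu^1_T(D_T z) = \rho(\psi^0_{L'}).
\]
Take $c_{L'} = 0$. Since $\rho$ is injective on cohomology, $\phi^0_{L'}$ is a coboundary. Hence we can change $c_{L'}$ to an equivariant structure, and then $D_T z$ is a cocycle. By \eqref{eq:change}, adding a cocycle $\gamma$ to $c_{L'}$ changes $D_T z$ by $-\rho(\gamma)$. Since $\rho$ is bijective on $H^0$, exactly one class $[\gamma]$ makes $D_T z$ a coboundary.

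With that choice, write $D_T z = \mu^1_T w$. Then $m^1_T(z + \eps w) = \eps(D_T z - \mu^1_T w) = 0$. By \eqref{eq:t2}, $m^2_T(\cdot,z+\eps w)$ is a chain map, and it reduces to $\rho$ modulo $\eps$.
\end{proof}

\begin{theorem}\label{th:main}
Let $L_0,L_1$ be equivariant, and give $\tau_V(L_0)$ the induced equivariant structure. Then
\[
\tau_V(L_0) \bullet_q L_1 = L_0 \bullet_q L_1 + (-1)^{n+1} q^{-1} (L_0 \bullet_q V)(V \bullet_q L_1).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:t1}, $T_\Lambda(L_0,L_1)$ is a $\Lambda$-complex. Proposition \ref{prop:lift} and Lemma \ref{lem:euler}(iii) identify the left side with its $\chi_q$. The shifted $\Hom$ summand is a subcomplex, with quotient $\CF_\Lambda(L_0,L_1)$. By parts (i) and (ii) of Lemma \ref{lem:euler},
\[
\tau_V(L_0) \bullet_q L_1 = L_0 \bullet_q L_1 - \overline{(V \bullet_q L_0)}\,(V \bullet_q L_1).
\]
Corollary \ref{cor:duality} turns this into the stated formula.
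\end{proof}

\section{Further remarks on signs and hypotheses}

Reversing the circle that defines $\delta$ would replace dilations by their negatives. The orientations in Section \ref{sec:setup} are chosen to give the signs of \cite{SS}. In the notation used there, $\psi^1$ and $\psi^2$ are $\tilde\phi^1$ and $\tilde\phi^2$, and the coefficients of $\eps$ in \eqref{eq:a1} and \eqref{eq:a2} express the defining relations for $\phi^1$ and $\phi^2$. The terms $\phi^3$ and $\mu^4$ occur only inside $m^3$, and never have to be written out.

\begin{remark}
Let $b \in \CF^1(\lambda H)$ be any cocycle. The proof of Lemma \ref{lem:weight} gives $\phi^1(f) = \kappa f$ with $\kappa = \langle \delta b,f \rangle$. The rest of the argument is unchanged, so Theorem \ref{th:main} holds with $q^{-\kappa}$ in place of $q^{-1}$.
\end{remark}

\begin{remark}
Some cochain level input such as \eqref{eq:a3} is necessary. On Floer cohomology, $a \mapsto (|a|/n)\,a$ is a derivation of the product and has weight one in degree $n$, yet it violates the formula. Indeed, take spheres $V,L$ with $\HF^*(V,L) = \C$ in degree zero. By Theorem \ref{th:triangle}, $\HF^*(\tau_V(L),V)$ and $\HF^*(\tau_V(L),L)$ are one-dimensional, in degrees $1$ and $n$. This derivation gives them weights $1/n$ and $1$, whereas \eqref{eq:main} requires $0$ and $1$. No common shift of the weights reconciles the two.
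\end{remark}

\begin{thebibliography}{99}

\bibitem{AS16} M. Abouzaid and I. Smith, \emph{The symplectic arc algebra is formal}, Duke Math. J. 165 (2016), 985--1060.

\bibitem{AS19} M. Abouzaid and I. Smith, \emph{Khovanov homology from Floer cohomology}, J. Amer. Math. Soc. 32 (2019), 1--79.

\bibitem{G} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem{L} W. Lowen, \emph{Hochschild cohomology, the characteristic morphism and derived deformations}, Compos. Math. 144 (2008), 1557--1580.

\bibitem{RS} A. Ritter and I. Smith, \emph{The monotone wrapped Fukaya category and the open-closed string map}, Selecta Math. 23 (2017), 533--642.

\bibitem{S02} P. Seidel, \emph{Fukaya categories and deformations}, Proceedings of the ICM (Beijing, 2002), Vol. II, 351--360.

\bibitem{S03} P. Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003), 1003--1063.

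\bibitem{S08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{S13} P. Seidel, \emph{Lectures on categorical dynamics and symplectic topology}, MIT lecture notes, Part 4.

\bibitem{S15} P. Seidel, \emph{Picard--Lefschetz theory and dilating $\C^*$-actions}, J. Topol. 8 (2015), 1167--1201.

\bibitem{SS} P. Seidel and J. P. Solomon, \emph{Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. 22 (2012), 443--477; arXiv:1005.5156.

\end{thebibliography}
\end{document}
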